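\documentclass[a4paper]{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\omu}{\overline{\mu}}
\newcommand{\e}{\varepsilon}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ceil}[1]{\bigl\lceil #1\bigr\rceil}

\begin{document}
\title{Triple linking numbers and the clasp number of links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The clasp number of a link is the least number of clasps in a C-complex that it bounds.
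Amundsen, Anderson, Davis and Guyer asked whether it can be expressed by linking numbers and triple linking numbers.
We answer their questions by characterizing the patterns of clasps that a given link admits.
These invariants determine the clasp number when no linking number is zero, and they determine it to within $n(n-1)$ for every $n$-component link.
We obtain closed formulas for three and four components, and show that computing the clasp number is NP-hard in general.
\end{abstract}

\maketitle

\section{Introduction}
In~\cite{Cooper}, Cooper introduced {\em C-complexes}, which are unions of Seifert surfaces for the components of a link that meet only in clasps.
They were developed for any number of components in~\cite{Ci,CF}, where they are used to compute the Conway potential function and multivariable signatures.
In~\cite{AADG}, Amundsen, Anderson, Davis and Guyer defined the {\em clasp number} $C(L)$ of a link $L$ as the least number of clasps in a C-complex for $L$.
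It vanishes exactly for boundary links.
They proved that the clasp number of a $2$-component link is the absolute value of the linking number if this is nonzero, and is $0$ or $2$ otherwise.

For more components, Milnor's {\em triple linking numbers}~\cite{M57} give a further constraint, since Mellor and Melvin in~\cite{MM} computed them from the order in which the clasps occur along the link.
Let $L$ be a $3$-component link with vanishing linking numbers and triple linking number $\mu$.
It is shown in~\cite{AADG} that $C(L)\geq2\ceil{2\sqrt{|\mu|/3}}$.
Recently, Davis, Lawrence, Paulsen and Phillips in~\cite{DLPP} improved this to $C(L)\geq2\ceil{\sqrt{3|\mu|}}$, and constructed for each $\mu$ a link attaining their bound.
For three or more components, the upper bounds in these papers concern explicitly drawn links.

In~\cite{DR}, Davis and Roth proved that two links with vanishing linking numbers bound homeomorphic C-complexes if and only if their triple linking numbers agree.
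Davis, Nagel, Orson and Powell in~\cite{DNOP} extended this to arbitrary linking numbers by means of a {\em total triple linking number}.
Neither statement controls the number of clasps in the common C-complex.
It is asked in~\cite[Questions~4 and~5]{AADG} whether there is a formula for $C(L)$ in terms of the linking numbers and the total triple linking number, and in~\cite[Questions~2 and~3]{AADG} what $C(L)$ is for $3$-component links, in particular for the generalized Borromean rings.

Our purpose is to answer these questions.
We give a necessary and sufficient condition for a link to bound a C-complex with a prescribed pattern of clasps (Theorem~\ref{th-real}).
If every two surfaces are required to meet, then the linking numbers and the total triple linking number are the only obstructions.
From this we find the least and the greatest clasp number among all links with given values of these invariants (Theorem~\ref{th-clasp}).
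The two differ by at most twice the number of vanishing linking numbers, and the greater is attained by every link none of whose $2$-component sublinks is a boundary link.
In particular, the invariants determine $C(L)$ when no linking number is zero.

For three components, the bound of~\cite{DLPP} turns out to be an equality for {\em every} link with vanishing linking numbers and $|\mu|\geq2$ (Theorem~\ref{th-three}), and the clasp number of an arbitrary link is computable (Theorem~\ref{th-alg}).
We also give formulas for four components (Theorem~\ref{th-four}), and show that the computation is NP-hard when the number of components is unbounded (Theorem~\ref{th-NP}).

As with the Milnor numbers of string links~\cite{HL} and of diagrams with base points~\cite{MWY}, we first attach an invariant without indeterminacy to a based link, and then compute the effect of changing the basing.
To pass from invariants to surfaces we use the bordism and surgery method of~\cite{CGO,DNOP}, together with the tubing of surfaces along surgery curves used in~\cite{DR,DNOP}.
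The new point is to work over the right-angled Artin group of the desired pattern.
Its relations can be applied to a surgery curve by pushing the curve across clasps that are already present, so that no clasp is ever created.

\section{Preliminaries}\label{sec-prelim}
A {\em link} $L=K_{1}\cup\cdots\cup K_{n}$ $(n\geq2)$ is a smooth, ordered and oriented link in $S^{3}$.
We write $\ell_{ij}$ for the linking number of $K_{i}$ and $K_{j}$, with $\ell_{ii}=0$.
The symbols $x_{1},\ldots,x_{n}$ denote both letters and the standard basis of $\Z^{n}\subset\R^{n}$, and we put $\ell_{i}=\sum_{j}\ell_{ij}x_{j}$.
The coefficients of an element of $\ext^{k}\R^{n}$ are written with $k$ subscripts, in which they are skew-symmetric.

A {\em C-complex} for $L$ is a union $F=F_{1}\cup\cdots\cup F_{n}$ of transverse connected Seifert surfaces, $\partial F_{i}=K_{i}$, without triple points, such that every component of $F_{i}\cap F_{j}$ is an arc from $K_{i}$ to $K_{j}$.
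Such an arc is a {\em clasp}.
Its end points, which lie in $K_{i}\cap F_{j}$ and $K_{j}\cap F_{i}$, have the same intersection sign, called the {\em sign} of the clasp.
Every link has a C-complex~\cite[Lemma~1]{Ci}.

\begin{definition}
A {\em pattern} $P$ is a finite set, whose elements are called clasps, with the following data.
Each clasp has a sign and a label $\{i,j\}\subset\{1,\ldots,n\}$ with $i\neq j$.
For each $i$, the clasps whose labels contain $i$ are linearly ordered.
\end{definition}

We denote the number of clasps by $|P|$.
The {\em word} $w_{i}$ of $P$ is obtained by running through the $i$th order and writing $x_{j}^{\e}$ for a clasp with label $\{i,j\}$ and sign $\e$.
Words are never reduced.
An $n$-tuple of words comes from a pattern if and only if $w_{i}$ contains no $x_{i}^{\pm1}$, and $x_{j}^{\e}$ occurs in $w_{i}$ as often as $x_{i}^{\e}$ occurs in $w_{j}$, for all $i,j,\e$.
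The exponent sums of $x_{j}$ in $w_{i}$ are the {\em linking numbers} of $P$.
The {\em graph} $\Gamma_{P}$ has vertices $1,\ldots,n$, and its edges are the labels that occur.
We call $P$ {\em complete} if $\Gamma_{P}$ is the complete graph.

A C-complex with a base point on each $K_{i}$, away from the clasps, determines a pattern.
We say that $L$ {\em realizes} $P$ if $P$ arises in this way from some C-complex for $L$.
The pattern and the genera of the surfaces determine a C-complex up to homeomorphism~\cite[Section~2]{DR}.

\begin{lemma}\label{lem-model}
The following hold.
\begin{enumerate}
\item Every pattern is realized by some link.
\item If $F$ is a C-complex for $L$, and $X$ is the complement of a thin open tubular neighborhood of $L$, then $X\setminus F$ is connected.
\end{enumerate}
\end{lemma}

\begin{proof}
(1)~Take $n$ disjoint disks and mark the clasps on their boundaries in the given orders.
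Join corresponding marks by disjoint arcs in the complement of the disks.
Along each arc, extend a narrow finger from each of the two disks, and let the finger tips form a clasp.
A half twist in one finger reverses the sign of the clasp, so all signs can be arranged.

(2)~The space $F$ is obtained from surfaces with boundary by identifying disjoint arcs in pairs, so it has the homotopy type of a graph.
So does its union with a closed tubular neighborhood of $L$, and Alexander duality gives the assertion.
\end{proof}

Let $w$ be a word whose letters, regarded as vectors $\pm x_{j}$, are $v_{1},\ldots,v_{N}$.
We put
\[
[w]=\sum_{r}v_{r}\in\Z^{n}\quad\mbox{and}\quad A(w)=\frac12\sum_{r<r'}v_{r}\wedge v_{r'}\in\ext^{2}\R^{n}.
\]
If $\gamma:[0,1]\to\R^{n}$ is the lattice path from $0$ with steps $v_{1},\ldots,v_{N}$, then $A(w)=\frac12\int_{0}^{1}\gamma\wedge\gamma'\,ds$ is its signed area (cf.~\cite[Section~3]{AADG}).
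For a pattern $P$ we define
\[
m(P)=\sum_{i}x_{i}\wedge A(w_{i}),\quad\mbox{so that}\quad m_{ijk}(P)=A_{jk}(w_{i})+A_{ki}(w_{j})+A_{ij}(w_{k}).
\]
Let $e_{jk}(w)$ be the signed number of pairs consisting of a letter $x_{j}^{\pm1}$ and a later letter $x_{k}^{\pm1}$ of $w$.
Then
\begin{equation}\label{eq-MM}
e_{jk}(w_{i})+e_{ki}(w_{j})+e_{ij}(w_{k})=m_{ijk}(P)+\tfrac12(\ell_{ij}\ell_{ik}+\ell_{ij}\ell_{jk}+\ell_{ik}\ell_{jk}),
\end{equation}
where the $\ell_{ij}$ are the linking numbers of $P$.
Hence $m(P)-m(P')\in\ext^{3}\Z^{n}$ whenever $P$ and $P'$ have the same linking numbers.

\begin{lemma}\label{lem-area}
The following hold.
\begin{enumerate}
\item Inserting a letter $v$ before a subword $u$ of $w$, and the inverse letter after $u$, adds $v\wedge[u]$ to $A(w)$.
\item If each of $x_{j},x_{j}^{-1}$ occurs $a$ times in $w$, and each of $x_{k},x_{k}^{-1}$ occurs $b$ times, then $|A_{jk}(w)|\leq ab$.
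\item Let $\rho$ be a linear functional on $\ext^{3}\R^{n}$ with $\rho(x_{i}\wedge x_{j}\wedge x_{k})\in\{0,\pm1\}$ for all $i,j,k$.
If $M=\rho(m(P))$ is an integer, then every integer of absolute value at most $|M|$ equals $\rho(m(P'))$ for a pattern $P'$ obtained by reordering the clasps of $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1)~This is immediate from the definition of $A(w)$.

(2)~Delete the letters $x_{j}^{\pm1}$ in $a$ inverse pairs.
By (1), each deletion changes $A_{jk}$ by at most $b$, and the final value is $0$.

(3)~Interchanging two adjacent letters of one word changes $\rho(m(P))$ by $0$ or $\pm1$.
A sequence of such interchanges reverses all the orders, and this changes $m(P)$ to $-m(P)$.
\end{proof}

For a graph $\Gamma$ on $\{1,\ldots,n\}$, let
\[
G_{\Gamma}=\langle x_{1},\ldots,x_{n}\mid x_{i}x_{j}x_{i}^{-1}x_{j}^{-1}\ \mbox{for all edges } \{i,j\}\rangle
\]
be its {\em right-angled Artin group}.
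Let $Y_{\Gamma}\subset T^{n}=\R^{n}/\Z^{n}$ consist of the points whose nonzero coordinates are indexed by pairwise adjacent vertices.
This is the Salvetti complex, which is a $K(G_{\Gamma},1)$ (see~\cite{Ch}).
It is a subcomplex of the product cell structure on $T^{n}$, whose cellular boundary maps vanish.
Therefore $H_{3}(Y_{\Gamma})$ injects into $H_{3}(T^{n})=\ext^{3}\Z^{n}$, and its image is spanned by the $x_{i}\wedge x_{j}\wedge x_{k}$ for which $\{i,j,k\}$ is a triangle of $\Gamma$.

\section{Based links and change of a basing}\label{sec-based}
Let $X$ be the exterior of $L$, and let $\partial_{i}X$ be the torus around $K_{i}$.
We use coordinates $(s,t)\in(\R/\Z)^{2}$ on $\partial_{i}X$ whose $s$-curves are preferred longitudes and whose $t$-curves are positive meridians.
The tubular neighborhoods and coordinates are unique up to an ambient isotopy preserving $L$, so we may choose them as is convenient.
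Fix an interior point $o\in X$, and put $\pi=\pi_{1}(X,o)$.

A {\em basing} $\tau=(\tau_{1},\ldots,\tau_{n})$ consists of paths $\tau_{i}$ in $X$ from $o$ to $(0,0)\in\partial_{i}X$.
It determines a meridian $\alpha_{i}\in\pi$ and a longitude $\lambda_{i}\in\pi$ for each $i$.
The abelianization $\pi\to\Z^{n}$ sends $\alpha_{i}$ to $x_{i}$ and $\lambda_{i}$ to $\ell_{i}$.

\begin{lemma}\label{lem-extend}
Let $(Y,y)$ be an aspherical CW complex, and $\varphi:\pi\to\pi_{1}(Y,y)$ a homomorphism.
Let $b:\partial X\to Y$ send each point $(0,0)\in\partial_{i}X$ to $y$, and send the $t$-loop and the $s$-loop at this point to loops representing $\varphi(\alpha_{i})$ and $\varphi(\lambda_{i})$.
Then $b$ extends to a map $f:(X,o)\to(Y,y)$ which induces $\varphi$ and for which each loop $f\circ\tau_{i}$ is null-homotopic.
\end{lemma}

\begin{proof}
After a homotopy, the $\tau_{i}$ form an embedded tree which meets $\partial X$ only at its ends.
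Send this tree to $y$.
On the union of the tree and $\partial X$, which is a connected subcomplex, the resulting map is compatible with $\varphi$.
Since $Y$ is aspherical, it extends over $X$ inducing $\varphi$.
\end{proof}

Let $\xi_{1},\ldots,\xi_{n}$ be the coordinates of $T^{n}$.
For a smooth map $g:X\to T^{n}$ we put
\[
\vol(g)=-\sum_{i<j<k}\Bigl(\int_{X}g^{*}(d\xi_{i}\wedge d\xi_{j}\wedge d\xi_{k})\Bigr)\,x_{i}\wedge x_{j}\wedge x_{k}.
\]
This plays the role of the count of triple points in~\cite{MM,DNOP}.
By Stokes' theorem it depends only on the homotopy class of $g$ relative to $\partial X$, so it is defined for every continuous map that is smooth on $\partial X$.

We say that $g:(X,o)\to(T^{n},0)$ is {\em adapted} to $\tau$ if $g(s,t)=s\ell_{i}+tx_{i}$ on $\partial_{i}X$ and $g\circ\tau_{i}$ is null-homotopic, for all $i$.
An adapted map exists by Lemma~\ref{lem-extend}.
Two adapted maps $g,g'$ agree on $H_{1}(X)$, so $g'-g$ lifts to a map $h:(X,o)\to(\R^{n},0)$.
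The condition on $\tau_{i}$ shows that $h$ vanishes on $\partial_{i}X$.
Hence $g+uh$ $(0\leq u\leq1)$ is a homotopy from $g$ to $g'$ relative to $\partial X$.

\begin{definition}
The {\em triple linking number} of the based link $(L,\tau)$ is $\mu(L,\tau)=\vol(g)\in\ext^{3}\R^{n}$, where $g$ is adapted to $\tau$.
\end{definition}

Let $N(L)\subset\ext^{3}\Z^{n}$ be the subgroup generated by all $x_{i}\wedge\ell_{i}\wedge x_{k}$.
It depends only on the linking numbers.

\begin{theorem}\label{th-based}
The following hold.
\begin{enumerate}
\item As $\tau$ ranges over all basings, the values $\mu(L,\tau)$ fill exactly one coset $\omu(L)$ of $N(L)$.
\item If $L$ realizes $P$, then there are a basing $\tau$ and a homomorphism $\varphi:\pi\to G_{\Gamma_{P}}$ such that $\mu(L,\tau)=m(P)$, and $\varphi(\alpha_{i})=x_{i}$ and $\varphi(\lambda_{i})=w_{i}$ for all $i$.
\end{enumerate}
\end{theorem}

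Both parts are proved by modifying a map on a collar of $\partial X$.
Attach $\partial_{i}X\times[0,1]$ to $X$ along $\partial_{i}X\times\{0\}$, and identify the result with $X$.
If $u$ is the last coordinate, then $(t,s,u)$ is negatively oriented in $S^{3}$.
So a map $h(s,t,u)$ on this collar contributes
\begin{equation}\label{eq-collar}
\int_{[0,1]^{3}}\partial_{t}h\wedge\partial_{s}h\wedge\partial_{u}h\,dt\,ds\,du
\end{equation}
to $\vol$.

For a pattern $P$, let $\gamma_{i}:[0,1]\to\R^{n}$ be a smooth parametrization of the lattice path of $w_{i}$ that pauses at each vertex and at both ends.
Let $\beta:[0,1]\to[0,1]$ be smooth and nondecreasing, equal to $0$ near $0$ and to $1$ near $1$, and with $\beta'>0$ wherever $0<\beta<1$.
We also require $\gamma_{i}'\neq0$ away from the vertices.
The map $\partial X\to Y_{\Gamma_{P}}$ given on $\partial_{i}X$ by
\[
(s,t)\longmapsto\gamma_{i}(s)+\beta(t)x_{i}\pmod{\Z^{n}}
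\]
is called a {\em boundary map} for $P$.

\begin{proposition}\label{prop-collar}
Let $P$ have the same linking numbers as $L$.
Suppose that $g:(X,o)\to(T^{n},0)$ restricts to a boundary map for $P$, and that each $g\circ\tau_{i}$ is null-homotopic.
Then $\mu(L,\tau)=\vol(g)+m(P)$.
\end{proposition}

\begin{proof}
Extend $g$ over the $i$th collar by
\[
h(s,t,u)=(1-u)\bigl(\gamma_{i}(s)+\beta(t)x_{i}\bigr)+u(s\ell_{i}+tx_{i}).
\]
This is well defined modulo $\Z^{n}$ because $\gamma_{i}(1)=\ell_{i}$.
Since $h(0,0,u)=0$, the extended map is adapted to $\tau$.
The integrand of (\ref{eq-collar}) is
\[
\bigl((1-u)\beta'+u\bigr)\,x_{i}\wedge\bigl((1-u)\gamma_{i}'+u\ell_{i}\bigr)\wedge(s\ell_{i}-\gamma_{i}).
\]
Integrating first in $t$ and then in $u$, we obtain
\[
\tfrac12\,x_{i}\wedge(\gamma_{i}'+\ell_{i})\wedge(s\ell_{i}-\gamma_{i})
=\tfrac12\,x_{i}\wedge\bigl(\gamma_{i}\wedge\gamma_{i}'+(s\gamma_{i})'\wedge\ell_{i}\bigr).
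\]
The integral of $(s\gamma_{i})'\wedge\ell_{i}$ is $\ell_{i}\wedge\ell_{i}=0$.
Thus the $i$th collar contributes $x_{i}\wedge A(w_{i})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-based}]
(1)~Let $g$ be adapted to $\tau$, and let $\tau'$ be another basing.
Denote by $c_{i}\in\Z^{n}$ the homology class of the loop $\tau'_{i}\tau_{i}^{-1}$.
Extending $g$ over the $i$th collar by $s\ell_{i}+tx_{i}-uc_{i}$, we get a map adapted to $\tau'$.
By (\ref{eq-collar}),
\[
\mu(L,\tau')=\mu(L,\tau)-\sum_{i}x_{i}\wedge\ell_{i}\wedge c_{i}.
\]
The classes $c_{1},\ldots,c_{n}$ can be chosen arbitrarily, which proves (1).

(2)~Let $F$ be a C-complex for $L$ with pattern $P$.
Choose the coordinates so that $F_{i}$ meets $\partial_{i}X$ in the curve $t=1/2$, the other surfaces meet it in $t$-curves, and the base point of $K_{i}$ is at $s=0$.
Take thin bicollars of the surfaces $F_{j}\cap X$.
We define the {\em collapse map} $f_{F}:X\to T^{n}$ by letting its $j$th coordinate be $0$ outside the $j$th bicollar and go once around $\R/\Z$ across it.
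At each point at most two coordinates are nonzero, and these belong to surfaces that meet.
Hence $f_{F}$ takes values in the $2$-skeleton of $Y_{\Gamma_{P}}$, and $\vol(f_{F})=0$.
We can choose the bicollars so that $f_{F}$ restricts to a boundary map for $P$.

By Lemma~\ref{lem-model}(2), we may take $o$ and a basing $\tau$ outside the bicollars.
The homomorphism $\varphi$ induced by $f_{F}$ sends a loop to the word which records its signed intersections with $F_{1},\ldots,F_{n}$.
Thus $\varphi(\alpha_{i})=x_{i}$ and $\varphi(\lambda_{i})=w_{i}$, and Proposition~\ref{prop-collar} gives $\mu(L,\tau)=m(P)$.
\end{proof}

\begin{remark}\label{rem-Milnor}
By~\cite[Theorem~1]{MM}, the left side of (\ref{eq-MM}), for the pattern of a C-complex, is Milnor's invariant $\omu_{L}(ijk)$ modulo $\gcd(\ell_{ij},\ell_{ik},\ell_{jk})$.
In particular, if all linking numbers vanish, then $N(L)=0$ and the coefficients $\omu_{ijk}(L)$ are Milnor's triple linking numbers.
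In general, $\omu(L)$ is the total triple linking number of~\cite{DNOP}, up to the translation in (\ref{eq-MM}).
\end{remark}

\section{Realization of patterns}\label{sec-real}
In this section we show that the conditions in Theorem~\ref{th-based}(2) are also sufficient.

\begin{theorem}\label{th-real}
Let $L$ be a link, and let $P$ be a pattern with graph $\Gamma$ and words $w_{1},\ldots,w_{n}$.
The following are equivalent.
\begin{enumerate}
\item $L$ realizes $P$.
\item There are a basing $\tau$ and a homomorphism $\varphi:\pi\to G_{\Gamma}$ such that $\varphi(\alpha_{i})=x_{i}$ and $\varphi(\lambda_{i})=w_{i}$ for all $i$, and $\mu_{ijk}(L,\tau)=m_{ijk}(P)$ for every triangle $\{i,j,k\}$ of $\Gamma$.
\end{enumerate}
\end{theorem}

For the empty pattern, this is the criterion for boundary links due to Smythe~\cite{S} and Guti\'errez~\cite{G}.
The opposite extreme is the most useful case for us.
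We call $P$ {\em admissible} for $L$ if it has the same linking numbers as $L$ and $m(P)\in\omu(L)$.

\begin{corollary}\label{cor-complete}
Every pattern realized by $L$ is admissible, and every complete admissible pattern is realized by $L$.
\end{corollary}

\begin{proof}
The first assertion follows from Theorem~\ref{th-based}.
If $P$ is complete, then $G_{\Gamma}=\Z^{n}$.
Take the abelianization as $\varphi$, and choose $\tau$ with $\mu(L,\tau)=m(P)$ by Theorem~\ref{th-based}(1).
\end{proof}

The proof of Theorem~\ref{th-real} rests on two propositions.
The first is the handle trading argument of~\cite{CGO,DNOP}, which we include because we need it for the spaces $Y_{\Gamma}$.

\begin{proposition}\label{prop-surgery}
Let $X$ and $X'$ be compact connected oriented $3$-manifolds with the same nonempty oriented boundary.
Let $f:X\to Y$ and $f':X'\to Y$ be maps to a connected CW complex which agree on the boundary and are both surjective on $\pi_{1}$.
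Suppose that $(f\cup f')_{*}[X\cup-X']=0$ in $H_{3}(Y)$.
Then there is a framed link $J$ in the interior of $X'$ such that $f'$ is null-homotopic on each component of $J$, and surgery on $J$ gives $X$, up to an orientation-preserving diffeomorphism which is the identity on the boundary.
\end{proposition}

\begin{proof}
The oriented bordism group $\Omega_{3}(Y)$ is isomorphic to $H_{3}(Y)$.
Hence $f\cup f'$ extends to a map $\Phi:W\to Y$, where $W$ is a compact connected oriented $4$-manifold with boundary $X\cup-X'$.
Regard $W$ as a cobordism from $X'$ to $X$ relative to the boundary.
It is built from $X'\times[0,1]$ by attaching handles of indices $1$, $2$ and $3$, in this order.

Close up the core of each $1$-handle by an arc in $X'\times\{1\}$.
As $f'$ is surjective on $\pi_{1}$, we can choose the arcs so that $\Phi$ is null-homotopic on the resulting circles.
Slide one foot of each handle along its arc.
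The union of $X'\times[0,1]$ and the $1$-handles is then a boundary connected sum of $X'\times[0,1]$ with copies of $S^{1}\times D^{3}$, and $\Phi$ is null-homotopic on each copy.
Surgery on the central circle, with the product framing, replaces $S^{1}\times D^{3}$ by $S^{2}\times D^{2}$, and $\Phi$ extends over the result.
This replaces each $1$-handle by a $2$-handle without changing $\partial W$.

The $3$-handles are $1$-handles attached to $X\times[0,1]$ when $W$ is turned upside down.
Since $f$ is surjective on $\pi_{1}$, they can be replaced in the same way.
Now $W$ has only $2$-handles, and we may attach them simultaneously along a framed link $J\subset X'$.
Each component of $J$ bounds a disk in $W$, so $f'$ is null-homotopic on it.
\end{proof}

\begin{proposition}\label{prop-disjoint}
Let $F$ be a C-complex with pattern $P$ for a link with exterior $X$.
Let $J$ be a link in the interior of $X$ such that the collapse map $f_{F}:X\to Y_{\Gamma_{P}}$ is null-homotopic on each component of $J$.
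Then, by isotoping $J$ in $X$ and adding tubes to the surfaces of $F$ in the interior of $X$, we can make $J$ disjoint from a C-complex with the same pattern $P$.
\end{proposition}

\begin{proof}
Make $J$ transverse to $F$ and disjoint from the clasps.
Starting from a point outside $F$, each component of $J$ reads a word, which is trivial in $G_{\Gamma_{P}}$.
This word can be changed to the empty word by the following operations.
\begin{enumerate}
\item[(a)] Insert $x_{i}^{\e}x_{i}^{-\e}$.
\item[(b)] Insert $x_{i}x_{j}x_{i}^{-1}x_{j}^{-1}$, where $\{i,j\}$ is an edge of $\Gamma_{P}$ (in either order).
\item[(c)] Delete a subword $x_{i}^{\e}x_{i}^{-\e}$.
\end{enumerate}
Indeed, a relator can be deleted by inserting its inverse and applying (c).
We perform each operation geometrically, keeping the pattern of $F$ and the words of the other components of $J$.

By Lemma~\ref{lem-model}(2), a narrow finger of $J$ can be sent from any position in the word to any point of $X\setminus(F\cup J)$, without meeting $F$ or the rest of $J$.
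For (a), send the finger to the appropriate side of $F_{i}$ and push its tip through $F_{i}$.

For (b), choose a clasp in $F_{i}\cap F_{j}$, which exists by the definition of $\Gamma_{P}$.
Near an interior point of the clasp, $F_{i}\cup F_{j}$ divides $X$ into four quadrants.
Send the finger to the quadrant on the negative side of both surfaces, and push its tip across the clasp.
This is an isotopy in $X$, because the interior of the clasp does not meet the link.
The tip now goes once around the clasp and reads $x_{i}x_{j}x_{i}^{-1}x_{j}^{-1}$ or $x_{j}x_{i}x_{j}^{-1}x_{i}^{-1}$.
A half twist in the finger interchanges these two possibilities.

For (c), the subword corresponds to an arc of $J$ whose interior misses $F$, and which leaves $F_{i}$ and returns to it on the same side.
Remove two small disks from $F_{i}$ around the ends of this arc, and attach a thin tube enclosing the arc.
The new surface is a connected Seifert surface, and it meets $J$ in two fewer points.
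The tube misses the other surfaces and all of $J$.
Hence we again have a C-complex, with the same clasps as before, and Lemma~\ref{lem-model}(2) continues to apply.

When all the words are empty, $J$ is disjoint from the C-complex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-real}]
$(1)\Rightarrow(2)$:~This is Theorem~\ref{th-based}(2).

$(2)\Rightarrow(1)$:~Abelianizing $\varphi$, we see that $P$ and $L$ have the same linking numbers.
By Lemma~\ref{lem-model}(1), some link $L'$ bounds a C-complex $F'$ with pattern $P$.
Let $X'$ be its exterior, and $f':X'\to Y_{\Gamma}$ its collapse map.
As in the proof of Theorem~\ref{th-based}(2), the map $f'$ is surjective on $\pi_{1}$, satisfies $\vol(f')=0$, and restricts to a boundary map $b$ for $P$.

Identify $\partial X$ with $\partial X'$ by the coordinates.
By Lemma~\ref{lem-extend}, $b$ extends to a map $f:X\to Y_{\Gamma}$ which induces $\varphi$ and for which each $f\circ\tau_{i}$ is null-homotopic.
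It is surjective on $\pi_{1}$, since $\varphi(\alpha_{i})=x_{i}$.
By Proposition~\ref{prop-collar}, the image of $(f\cup f')_{*}[X\cup-X']\in H_{3}(Y_{\Gamma})$ in $H_{3}(T^{n})$ is
\[
\vol(f')-\vol(f)=m(P)-\mu(L,\tau).
\]
Its coefficients at the triangles of $\Gamma$ vanish by assumption.
By the description of $H_{3}(Y_{\Gamma})$ in Section~\ref{sec-prelim}, the class itself is zero.

Let $J\subset X'$ be the framed link given by Proposition~\ref{prop-surgery}.
By Proposition~\ref{prop-disjoint}, we may assume that $J$ is disjoint from a C-complex $F''$ for $L'$ with pattern $P$.
Then $F''$ survives in the manifold $S^{3}_{J}$ obtained by surgery on $J$.
The diffeomorphism of Proposition~\ref{prop-surgery} preserves the coordinates on the boundary tori.
So it extends to an orientation-preserving diffeomorphism $(S^{3}_{J},L')\to(S^{3},L)$ which respects the order and orientations of the components.
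The image of $F''$ is a C-complex for $L$ with pattern $P$.
\end{proof}

\section{Clasp number and total triple linking number}\label{sec-clasp}
For a link $L$, we define
\begin{align*}
c^{-}(L)&=\min\{|P|\mid P\mbox{ is admissible for }L\},\\
c^{+}(L)&=\min\{|P|\mid P\mbox{ is complete and admissible for }L\}.
\end{align*}
These numbers depend only on the linking numbers and $\omu(L)$.
They can be found from the pattern of any one C-complex by a finite search, since there are finitely many patterns of each size.
Let $\zeta(L)$ be the number of pairs $i<j$ with $\ell_{ij}=0$.
The following theorem answers \cite[Questions~4 and~5]{AADG}.

\begin{theorem}\label{th-clasp}
For any link $L$, the following hold.
\begin{enumerate}
\item $c^{-}(L)\leq C(L)\leq c^{+}(L)\leq c^{-}(L)+2\zeta(L)$.
\item If no $2$-component sublink of $L$ is a boundary link, then $C(L)=c^{+}(L)$.
In particular, this holds if no linking number is zero.
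\item Both $c^{-}(L)$ and $c^{+}(L)$ occur as clasp numbers of links with the same linking numbers and total triple linking number as $L$.
\end{enumerate}
\end{theorem}

For (3), we use the {\em Sato--Levine invariant} $\omu(iijj)$ of a sublink $K_{i}\cup K_{j}$ with $\ell_{ij}=0$.
It is $0$ for boundary links and $\pm1$ for the Whitehead link.
We also need the following case of the additivity of Milnor invariants.
Here a {\em band sum} joins corresponding components of two links separated by a sphere, by bands which cross the sphere once each.
A summand with fewer components is completed by split unknots.

\begin{lemma}[{\cite[Theorem~8.13]{Co}, \cite{Kr}}]\label{lem-add}
The invariants $\omu(iijj)$ and $\omu(ijk)$ are additive under band sums, provided that the linking numbers among the components involved vanish in both summands.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th-clasp}]
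(1)~Let $P$ be admissible.
If $\{i,j\}$ is not an edge of $\Gamma_{P}$, then $\ell_{ij}=0$.
For each such pair, append $x_{j}x_{j}^{-1}$ to $w_{i}$ and $x_{i}x_{i}^{-1}$ to $w_{j}$.
This does not change $m(P)$, by Lemma~\ref{lem-area}(1).
We obtain a complete admissible pattern with at most $|P|+2\zeta(L)$ clasps, which gives the last inequality.
The first two follow from Corollary~\ref{cor-complete}.

(2)~The pattern of every C-complex for $L$ is complete and admissible, so $C(L)\geq c^{+}(L)$.

(3)~Take an admissible pattern with $c^{-}(L)$ clasps, and a link realizing it.
By Theorem~\ref{th-based}, this link has the same invariants as $L$.
By (1), its clasp number is $c^{-}(L)$.

Next, let $F$ be a C-complex for $L$.
For each pair $i<j$ with $\ell_{ij}=0$ and $\omu_{L}(iijj)=0$, place a Whitehead link, together with a C-complex having two clasps, in a small ball disjoint from $F$.
Join its two surfaces to $F_{i}$ and $F_{j}$ by bands in the complement of the surfaces.
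This inserts a cancelling pair of letters in each of $w_{i}$ and $w_{j}$, so it preserves the linking numbers and $\omu$.
By Lemma~\ref{lem-add}, every $2$-component sublink of the resulting link has nonzero linking number or nonzero Sato--Levine invariant.
Now (2) applies.
\end{proof}

\begin{remark}
By Theorem~\ref{th-clasp}, the linking numbers and $\omu(L)$ determine the clasp number if and only if $c^{-}(L)=c^{+}(L)$.
No further invariant can improve the lower bound $c^{-}(L)$ by more than $n(n-1)$.
For instance, if all linking numbers and triple linking numbers vanish, then $C(L)\leq n(n-1)$, however large the Milnor invariants of greater length may be, and this bound is attained.
\end{remark}

\section{Three-component links}\label{sec-three}
In this section $n=3$, and we put $\|\ell\|=|\ell_{12}|+|\ell_{13}|+|\ell_{23}|$.

\begin{theorem}\label{th-three}
Let $L$ be a $3$-component link.
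\begin{enumerate}
\item Suppose that $\|\ell\|=0$, and let $\mu=\omu_{123}(L)$.
Then
\[
2\ceil{\sqrt{3|\mu|}}\leq C(L)\leq c^{+}(L)=\max\bigl\{6,\,2\ceil{\sqrt{3|\mu|}}\bigr\}.
\]
In particular, $C(L)=2\ceil{\sqrt{3|\mu|}}$ whenever $|\mu|\geq2$.
\item If $\|\ell\|\neq0$, then $\|\ell\|\leq C(L)\leq c^{+}(L)=\|\ell\|+2\zeta(L)$.
In particular, $C(L)=\|\ell\|$ whenever no linking number is zero.
\end{enumerate}
\end{theorem}

The lower bound in (1), and patterns attaining it, are due to~\cite{DLPP}.
The new content of (1) is that the upper bound holds for every link.

\begin{proof}
By Theorem~\ref{th-clasp}(1), it suffices to bound $c^{-}(L)$ from below and to compute $c^{+}(L)$.

(1)~Let an admissible pattern have $2a$, $2b$ and $2c$ clasps with labels $\{1,2\}$, $\{1,3\}$ and $\{2,3\}$, respectively.
By Lemma~\ref{lem-area}(2),
\[
|\mu|\leq ab+bc+ca\leq(a+b+c)^{2}/3.
\]
This gives the lower bound.
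A complete pattern also satisfies $a+b+c\geq3$.

Conversely, let $k=\max\{3,\ceil{\sqrt{3|\mu|}}\}$, and write $k=a+b+c$ with positive integers that differ by at most $1$.
The words
\[
w_{1}=x_{2}^{a}x_{3}^{b}x_{2}^{-a}x_{3}^{-b},\quad
w_{2}=x_{3}^{c}x_{1}^{a}x_{3}^{-c}x_{1}^{-a},\quad
w_{3}=x_{1}^{b}x_{2}^{c}x_{1}^{-b}x_{2}^{-c}
\]
give $m_{123}=ab+bc+ca=\lfloor k^{2}/3\rfloor\geq|\mu|$.
By Lemma~\ref{lem-area}(3), some reordering has $m_{123}=\mu$.
Hence $c^{+}(L)=2k$.

(2)~An admissible pattern has at least $\|\ell\|$ clasps, and at least $\|\ell\|+2\zeta(L)$ if it is complete.
Take $|\ell_{ij}|$ clasps with the sign of $\ell_{ij}$ when $\ell_{ij}\neq0$, and two clasps of opposite signs when $\ell_{ij}=0$.
We may assume that $a=\ell_{12}\neq0$.
Order the clasps so that $w_{1}$ begins with $x_{3}^{\pm1}x_{2}^{a}$.
As we move the first letter through $x_{2}^{a}$, the number $m_{123}$ takes $|a|+1$ values, each differing from the preceding one by the same amount $\pm1$.
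By (\ref{eq-MM}) and Theorem~\ref{th-based}, they differ from the elements of $\omu(L)$ by integers.
Since $a\,x_{1}\wedge x_{2}\wedge x_{3}\in N(L)$, one of these patterns is admissible.
\end{proof}

\begin{example}
The generalized Borromean rings $BR^{k}$ of~\cite{AADG} have vanishing linking numbers and $\mu=k^{2}$.
Hence $C(BR^{k})=2\ceil{k\sqrt3}$ for $k\geq2$, which answers \cite[Question~3]{AADG}.
The hypothesis $|\mu|\geq2$ cannot be weakened.
The Borromean rings have $\mu=1$ and clasp number $4$~\cite{AADG}, whereas by Theorem~\ref{th-clasp}(3) another link with the same invariants has clasp number $6$.
\end{example}

The cases in which Theorem~\ref{th-three} leaves several possible values can be decided algorithmically.

\begin{theorem}\label{th-alg}
There is an algorithm which computes $C(L)$ from a diagram of a $3$-component link $L$.
\end{theorem}

Condition (2) of Theorem~\ref{th-real} involves an unknown basing.
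For graphs without triangles, the next proposition removes this unknown.
It holds for any number of components.

\begin{proposition}\label{prop-free}
Fix a basing of $L$, and let $P$ be a pattern whose graph $\Gamma$ has no triangle.
Suppose that there are a homomorphism $\varphi:\pi\to G_{\Gamma}$ and elements $g_{1},\ldots,g_{n}\in G_{\Gamma}$ with
\begin{equation}\label{eq-system}
\varphi(\alpha_{i})=g_{i}x_{i}g_{i}^{-1}\quad\mbox{and}\quad\varphi(\lambda_{i})=g_{i}w_{i}g_{i}^{-1}\qquad(1\leq i\leq n).
\end{equation}
Then $C(L)\leq|P|$.
\end{proposition}

\begin{proof}
Since $Y_{\Gamma}$ is aspherical, (\ref{eq-system}) shows that a map $X\to Y_{\Gamma}$ inducing $\varphi$ is homotopic to a map $f$ which restricts to a boundary map for $P$.
Approximate the $j$th coordinate $f_{j}:X\to\R/\Z$ by a smooth map relative to $\partial X$, and take the preimage of a regular value near $1/2$.
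This is a co-oriented surface contained in $\{f_{j}\neq0\}$.
Its boundary consists of one longitude on $\partial_{j}X$, and one meridian on $\partial_{i}X$ for each letter $x_{j}^{\pm1}$ of $w_{i}$.
Let $\Sigma_{j}$ be the component that contains the longitude.
Then $\Sigma_{j}\cap\Sigma_{k}=\emptyset$ unless $j$ and $k$ are equal or adjacent in $\Gamma$.
We put these surfaces in general position and away from $o$.
Reading the intersections of loops with them defines a homomorphism $\varphi':\pi\to G_{\Gamma}$.

\begin{claim}\label{claim-onto}
The homomorphism $\varphi'$ is surjective.
\end{claim}

We first deduce the proposition from this claim.
By prefixing suitable loops to the paths of the basing, we get a new basing whose paths read the trivial element.
For this basing, $\varphi'(\alpha_{i})=x_{i}$ and $\varphi'(\lambda_{i})=u_{i}$, where $u_{i}$ is obtained from $w_{i}$ by deleting some letters.
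Abelianizing $\varphi$ and $\varphi'$, we have $[w_{i}]=\ell_{i}=[u_{i}]$.
So the deleted letters can be grouped into inverse pairs, which we append to $u_{i}$.
The resulting words belong to a reordering $P'$ of $P$, and they represent $\varphi'(\lambda_{i})$.
As $\Gamma$ has no triangle, $L$ realizes $P'$ by Theorem~\ref{th-real}.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim-onto}]
Let $d_{j}$ be the least number of times that a generic path from $o$ crosses $\Sigma_{1}\cup\cdots\cup\Sigma_{n}$ before it first arrives at $\Sigma_{j}$.
We show that $x_{j}$ lies in the image, by induction on $d_{j}$.
A path realizing $d_{j}$ crosses only surfaces $\Sigma_{k}$ with $d_{k}<d_{j}$, so it reads an element $g$ of the image.
Stop just before $\Sigma_{j}$, and continue parallel to this connected surface until we reach $\partial_{j}X$.
This part crosses only surfaces $\Sigma_{k}$ with $k$ adjacent to $j$, so it reads an element $h$ commuting with $x_{j}$.
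Now go around a meridian of $K_{j}$ which meets no other surface, and return to $o$ the same way.
This loop reads $ghx_{j}h^{-1}g^{-1}=gx_{j}g^{-1}$.
Hence $x_{j}$ lies in the image.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-alg}]
From the diagram we compute a Wirtinger presentation of $\pi$, the elements $\alpha_{i},\lambda_{i}$ for some basing, the linking numbers, and the triple linking number if these vanish.
Theorem~\ref{th-three} then gives $c^{+}(L)$.
List the finitely many incomplete patterns $P$ with $|P|<c^{+}(L)$.
Their graphs have no triangle, since $n=3$.
For each of them, the existence of $\varphi$ and $g_{i}$ satisfying (\ref{eq-system}) is the solvability of a finite system of equations with constants in $G_{\Gamma_{P}}$.
Solvability of such systems in a right-angled Artin group is decidable, by a theorem of Diekert and Muscholl~\cite{DM}.

Output the least $|P|$ whose system is solvable, or $c^{+}(L)$ if there is none.
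The output is at least $C(L)$, by Proposition~\ref{prop-free} and Theorem~\ref{th-clasp}(1).
Conversely, if $C(L)<c^{+}(L)$, then the pattern of a minimal C-complex is incomplete.
Its system is solvable by Theorem~\ref{th-based}(2), because a change of the basing conjugates $\alpha_{i}$ and $\lambda_{i}$ simultaneously.
\end{proof}

\section{Links with four or more components}\label{sec-many}
We first evaluate $c^{+}(L)$ for two classes of $4$-component links.
The second class is the example of~\cite{DNOP} in which each $\omu_{L}(ijk)$ is trivial but the total triple linking number takes infinitely many values.
For a $4$-component link whose linking numbers are all $1$, we put
\[
\nu(L)=\mu_{123}(L,\tau)-\mu_{124}(L,\tau)+\mu_{134}(L,\tau)-\mu_{234}(L,\tau).
\]
We will see that this is an integer independent of $\tau$.

\begin{theorem}\label{th-four}
Let $L$ be a $4$-component link.
\begin{enumerate}
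\item If all linking numbers vanish, then $c^{+}(L)$ is the minimum of $2\sum_{i<j}a_{ij}$ over all positive integers $a_{ij}$ satisfying
\[
a_{ij}a_{ik}+a_{ij}a_{jk}+a_{ik}a_{jk}\geq|\omu_{ijk}(L)|\qquad(i<j<k).
\]
\item If all linking numbers are $1$, then $C(L)=\max\bigl\{6,\,2\ceil{\sqrt{3|\nu(L)|+3}}\bigr\}$.
\end{enumerate}
\end{theorem}

We need two facts about words $w$ in three letters $x,y,z$.
Put $\sigma(w)=A_{xy}(w)+A_{yz}(w)+A_{zx}(w)$.

\begin{lemma}\label{lem-words}
The following hold.
\begin{enumerate}
\item Let $a,b,c$ be positive integers, and let $r,p,q$ be integers with $|r|\leq ab$, $|p|\leq ac$ and $|q|\leq bc$.
There is a word $w$ with $[w]=0$, containing $x$, $y$ and $z$ exactly $a$, $b$ and $c$ times, such that $A(w)=r\,x\wedge y+p\,x\wedge z+q\,y\wedge z$.
\item Among the words $w$ with $[w]=x+y+z$ containing $x^{-1}$, $y^{-1}$ and $z^{-1}$ exactly $a$, $b$ and $c$ times, the maximum of $|\sigma(w)|$ is $\frac12+a+b+c+ab+bc+ca$, and both signs occur.
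Moreover, $\sigma(w)\in\frac12+\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1)~Replacing $x$ or $y$ by its inverse, we may assume that $p,q\geq0$.
Interchanging the roles of $x$ and $y$, we may assume that $r\geq0$.
As $v$ ranges over the shuffles of $x^{-a}$ and $y^{-b}$, the number $A_{xy}(x^{a}y^{b}v)$ takes every integer value from $0$ to $ab$.
Choose $v$ for which it is $r$.
Write $p=\sum_{h=1}^{c}p_{h}$ and $q=\sum_{h=1}^{c}q_{h}$ with $0\leq p_{h}\leq a$ and $0\leq q_{h}\leq b$.
For each $h$, insert $z^{-1}$ before and $z$ after the part $x^{p_{h}}y^{q_{h}}$ of $x^{a}y^{b}$.
By Lemma~\ref{lem-area}(1), this adds $(p_{h}x+q_{h}y)\wedge z$ to the area.

(2)~By Lemma~\ref{lem-area}(1), deleting a pair of letters $x,x^{-1}$ changes $\sigma$ by plus or minus the difference of the exponent sums of $y$ and $z$ in the subword between them.
This is an integer of absolute value at most $1+b+c$.
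The same holds with the letters permuted.
Delete $a$ pairs $x^{\pm1}$, then $b$ pairs $y^{\pm1}$, and then $c$ pairs $z^{\pm1}$.
We are left with a permutation of $xyz$, for which $\sigma=\pm\frac12$.
Hence $\sigma(w)\in\frac12+\Z$, and
\[
|\sigma(w)|\leq\tfrac12+a(1+b+c)+b(1+c)+c.
\]
For $w=x^{1+a}z^{-c}y^{1+b}x^{-a}z^{1+c}y^{-b}$, each deletion decreases $\sigma$ by the maximal amount and the final word is $xyz$, so equality holds.
Reversing the order of the letters changes the sign.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-four}]
(1)~If a complete admissible pattern has $2a_{ij}$ clasps with label $\{i,j\}$, then the inequalities hold by Lemma~\ref{lem-area}(2).
Conversely, suppose that they hold.
Write each $\omu_{ijk}(L)$ as a sum of three integers whose absolute values are at most $a_{ij}a_{ik}$, $a_{ij}a_{jk}$ and $a_{ik}a_{jk}$, and prescribe these as $A_{jk}(w_{i})$, $A_{ki}(w_{j})$ and $A_{ij}(w_{k})$.
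Each coefficient of each $A(w_{i})$ is prescribed exactly once.
Lemma~\ref{lem-words}(1) provides such words.

(2)~Put $e=x_{1}+x_{2}+x_{3}+x_{4}$.
Then $\ell_{i}=e-x_{i}$, so $N(L)=e\wedge\ext^{2}\Z^{4}$.
Since $e$ belongs to a basis of $\Z^{4}$, this is the kernel on $\ext^{3}\Z^{4}$ of the functional $\rho$ defined by $\omega\wedge e=\rho(\omega)\,x_{1}\wedge x_{2}\wedge x_{3}\wedge x_{4}$.
We have $\nu(L)=\rho(\mu(L,\tau))$, which is therefore independent of $\tau$.
By (\ref{eq-MM}) and Theorem~\ref{th-based}, a pattern $P$ with all linking numbers $1$ is admissible if and only if $\rho(m(P))=\nu(L)$.
Moreover, $\rho(m(P))=\sum_{i}\pm\sigma(w_{i})$, where the signs do not depend on $P$.
This is an integer by Lemma~\ref{lem-words}(2).

Let $P$ have $b_{ij}$ negative clasps with label $\{i,j\}$, and put $B=\sum_{i<j}b_{ij}$.
Then $|P|=2(B+3)$.
By Lemma~\ref{lem-words}(2), the maximum of $|\rho(m(P))|$ over all orderings of these clasps is
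\[
2+2B+B_{1}B_{2}+B_{2}B_{3}+B_{3}B_{1},
\]
where $B_{1}=b_{12}+b_{34}$, $B_{2}=b_{13}+b_{24}$ and $B_{3}=b_{14}+b_{23}$.
For fixed $B$, the largest value of this expression is
\[
2+2B+\lfloor B^{2}/3\rfloor=\lfloor(B+3)^{2}/3\rfloor-1.
\]
By Lemma~\ref{lem-area}(3), an admissible pattern with $2(B+3)$ clasps exists if and only if $B\geq0$ and $(B+3)^{2}\geq3|\nu(L)|+3$.
Theorem~\ref{th-clasp}(2) completes the proof.
\end{proof}

\begin{example}
Let $n\geq3$ and $a\geq1$.
Let $L$ be any $n$-component link with vanishing linking numbers and $\omu_{ijk}(L)=3a^{2}$ for all $i<j<k$.
Then $C(L)=an(n-1)$.
Indeed, by Theorem~\ref{th-three}, any three surfaces of a C-complex have at least $6a$ clasps among them, and each clasp belongs to $n-2$ such triples.
This gives the lower bound.
On the other hand, with indices modulo $n$, the words
\[
w_{i}=x_{i+1}^{a}x_{i+2}^{a}\cdots x_{i-1}^{a}\,x_{i+1}^{-a}x_{i+2}^{-a}\cdots x_{i-1}^{-a}
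\]
form a complete admissible pattern with $an(n-1)$ clasps.
\end{example}

Our last result shows that, unless $\mathrm{P}=\mathrm{NP}$, the minimum defining $c^{+}(L)$ cannot be replaced for general $n$ by a formula that can be evaluated in polynomial time.

\begin{theorem}\label{th-NP}
Given a diagram of a link $L$ and an integer $k$, it is NP-hard to decide whether $C(L)\leq k$.
This remains true for links with vanishing linking numbers, with $|\omu_{ijk}(L)|\leq5$ for all triples, and with $C(L)=c^{+}(L)$.
\end{theorem}

\begin{proof}
Let $(V,E)$ be a finite simple graph, and let $\kappa$ be the least size of a vertex cover.
Deciding whether $\kappa$ is at most a given integer is NP-hard~\cite{Ka}.
Take $n=2|V|+|E|$ indices, named $p_{v},q_{v}$ $(v\in V)$ and $r_{e}$ $(e\in E)$.
Let $\mathcal{T}$ consist of the three triples
\[
\{p_{u},q_{u},r_{e}\},\quad\{p_{u},p_{v},r_{e}\},\quad\{p_{v},q_{v},r_{e}\}
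\]
for each edge $e=uv$.
Starting from the $n$-component unlink, take band sums with five equally oriented copies of the Borromean rings for each triple in $\mathcal{T}$, and with one Whitehead link for each pair of indices.
A diagram of the resulting link $L$ can be drawn in polynomial time.
Its linking numbers vanish.
By Lemma~\ref{lem-add}, $\omu_{ijk}(L)$ is $\pm5$ on $\mathcal{T}$ and $0$ otherwise, and all the Sato--Levine invariants are nonzero.
Thus $C(L)=c^{+}(L)$ by Theorem~\ref{th-clasp}(2), and it remains to prove that
\[
c^{+}(L)=n(n-1)+2(|E|+\kappa).
\]

Let $P$ be complete and admissible, and let $H$ be the set of labels carried by more than two clasps.
Then $|P|\geq n(n-1)+2|H|$.
By Lemma~\ref{lem-area}(2), every triple in $\mathcal{T}$ contains a member of $H$, since otherwise $|m_{ijk}(P)|\leq3$.
Put $U=\{v\mid\{p_{v},q_{v}\}\in H\}$.
Apart from $\{p_{u},q_{u}\}$ and $\{p_{v},q_{v}\}$, the pairs in the three triples of $e=uv$ belong to no other triple of $\mathcal{T}$.
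The second triple forces $H$ to contain one of these pairs.
If $u,v\notin U$, then the first and third triples force $H$ to contain two of them.
Adding to $U$ one end of each such edge gives a vertex cover.
Hence $|H|\geq|E|+\kappa$.

Conversely, let $U$ be a vertex cover of size $\kappa$.
Let $H$ consist of the pairs $\{p_{v},q_{v}\}$ $(v\in U)$ and one more pair for each edge $e=uv$, namely $\{p_{u},p_{v}\}$ if $u,v\in U$, and $\{p_{v},r_{e}\}$ if $v\notin U$.
Then $|H|=|E|+\kappa$, and every triple in $\mathcal{T}$ contains exactly one member of $H$.
Put $a_{ij}=2$ for $\{i,j\}\in H$, and $a_{ij}=1$ for the other pairs.

Fix $i$, and join two other indices $j,k$ whenever $\{i,j,k\}\in\mathcal{T}$.
Apart from isolated vertices, this graph is a star for $i=q_{v}$, a star with subdivided edges for $i=p_{v}$, and a path for $i=r_{e}$.
So we can order its vertices in such a way that each has at most one earlier neighbor.
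We build a word by treating the vertices $k$ in this order.
If $k$ has no earlier neighbor, append $x_{k}x_{k}^{-1}$.
If it has the earlier neighbor $j$, replace the letter $x_{j}$ by $x_{k}^{\e}x_{j}x_{k}^{-\e}$.
By Lemma~\ref{lem-area}(1), the signs $\e$ can be chosen so that the resulting word has $A_{jk}=\omu_{ijk}(L)/5$ for all $j,k\neq i$.
Finally, replace each letter $x_{j}^{\pm1}$ by $x_{j}^{\pm a_{ij}}$, and call the result $w_{i}$.

These words form a complete pattern $P$ with vanishing linking numbers, and
\[
m_{ijk}(P)=\tfrac15\,\omu_{ijk}(L)\,(a_{ij}a_{ik}+a_{ij}a_{jk}+a_{ik}a_{jk}).
\]
For a triple in $\mathcal{T}$, the last factor is $2+2+1=5$.
Hence $P$ is admissible, and it has $n(n-1)+2(|E|+\kappa)$ clasps.
\end{proof}

\begin{remark}
Suppose that $n\geq4$ and that some $2$-component sublink of $L$ is a boundary link.
Theorem~\ref{th-real} still characterizes $C(L)$, and Theorem~\ref{th-clasp} locates it to within $2\zeta(L)$, but we do not know an algorithm for its exact value.
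Also, the tubes in Proposition~\ref{prop-disjoint} increase the genus, so our method does not address \cite[Question~1]{AADG} on the first Betti number of a C-complex with the fewest clasps.
\end{remark}

\begin{thebibliography}{99}
\bibitem{AADG} J. Amundsen, E. Anderson, C. W. Davis and D. Guyer, {\em The C-complex clasp number of links}, Rocky Mountain J. Math. {\bf 50} (2020); arXiv:1907.12472.

\bibitem{Ch} R. Charney, {\em An introduction to right-angled Artin groups}, Geom. Dedicata {\bf 125} (2007), 141--158.

\bibitem{Ci} D. Cimasoni, {\em A geometric construction of the Conway potential function}, Comment. Math. Helv. {\bf 79} (2004), 124--146.

\bibitem{CF} D. Cimasoni and V. Florens, {\em Generalized Seifert surfaces and signatures of colored links}, Trans. Amer. Math. Soc. {\bf 360} (2008), 1223--1264.

\bibitem{Co} T. D. Cochran, {\em Derivatives of links: Milnor's concordance invariants and Massey's products}, Mem. Amer. Math. Soc. {\bf 84} (1990), no.~427.

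\bibitem{CGO} T. D. Cochran, A. Gerges and K. Orr, {\em Dehn surgery equivalence relations on $3$-manifolds}, Math. Proc. Cambridge Philos. Soc. {\bf 131} (2001), 97--127.

\bibitem{Cooper} D. Cooper, {\em The universal abelian cover of a link}, Low-dimensional topology (Bangor, 1979), London Math. Soc. Lecture Note Ser. {\bf 48}, Cambridge Univ. Press, 1982, 51--66.

\bibitem{DLPP} C. W. Davis, D. Lawrence, J. Paulsen and N. Phillips, {\em C-complexes, clasp number, and triple linking number}, arXiv:2607.22848.

\bibitem{DNOP} C. W. Davis, M. Nagel, P. Orson and M. Powell, {\em Surface systems and triple linking numbers}, Indiana Univ. Math. J. {\bf 69} (2020); arXiv:1709.08478.

\bibitem{DR} C. W. Davis and G. Roth, {\em When do links admit homeomorphic C-complexes?}, J. Knot Theory Ramifications {\bf 26} (2017); arXiv:1604.05361.

\bibitem{DM} V. Diekert and A. Muscholl, {\em Solvability of equations in graph groups is decidable}, Internat. J. Algebra Comput. {\bf 16} (2006), 1047--1069.

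\bibitem{G} M. A. Guti\'errez, {\em Boundary links and an unlinking theorem}, Trans. Amer. Math. Soc. {\bf 171} (1972), 491--499.

\bibitem{HL} N. Habegger and X.-S. Lin, {\em The classification of links up to link-homotopy}, J. Amer. Math. Soc. {\bf 3} (1990), 389--419.

\bibitem{Ka} R. M. Karp, {\em Reducibility among combinatorial problems}, Complexity of computer computations, Plenum, 1972, 85--103.

\bibitem{Kr} V. S. Krushkal, {\em Additivity properties of Milnor's $\omu$-invariants}, J. Knot Theory Ramifications {\bf 7} (1998), 625--637.

\bibitem{MM} B. Mellor and P. Melvin, {\em A geometric interpretation of Milnor's triple linking numbers}, Algebr. Geom. Topol. {\bf 3} (2003), 557--568.

\bibitem{M57} J. Milnor, {\em Isotopy of links}, Algebraic geometry and topology, Princeton Univ. Press, 1957, 280--306.

\bibitem{MWY} H. A. Miyazawa, K. Wada and A. Yasuhara, {\em Combinatorial approach to Milnor invariants of welded links}, arXiv:2003.13273.

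\bibitem{S} N. Smythe, {\em Boundary links}, Topology Seminar (Wisconsin, 1965), Ann. of Math. Studies {\bf 60}, Princeton Univ. Press, 1966, 69--72.
\end{thebibliography}

\end{document}
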